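\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\qs}{q^{*}}
\newcommand{\kh}{\hat{\kappa}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{When does more sharing help?\\ Comparative statics and dynamics of public goods in networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the public goods game of Gerke, Gutin, Hwang and Neary, each individual in a network chooses how much to provide and which fixed number of neighbours will benefit. We determine when larger sharing capacities reduce the cost of provision. Contrary to a theorem of those authors, an increase in capacities can make every equilibrium more costly than every earlier one, by an unbounded factor. We prove that this requires individuals who previously could not share at all: after any other increase, the providers in some new equilibrium are a subset of those in some old one. For a common capacity, we find the exact cost of the worst equilibrium, show that it never rises with capacity, and bound sharply how far the cost of the best equilibrium can rise. Finally, we let contributions and sharing links evolve together. Although the game has best-response cycles, random revision reaches an equilibrium almost surely, on every network and from every starting point.
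\end{abstract}

\section{Introduction}

A seat in a car, or access to a streaming account, can be given to some friends but not to all of them. \citet{GGHN}, hereafter GGHN, added this restriction to the model of local public goods of \citet{BK}, hereafter BK. Each individual $i$ in a social network $G$ has a \emph{capacity} $\kappa(i)$. She chooses a contribution and \emph{nominates} $\kappa(i)$ neighbours to benefit from it, or all her neighbours if she has fewer. The case in which one simply buys the good or does not is called the Netflix Game. GGHN proved that there is always a \emph{specialised} equilibrium, in which each individual either provides her stand-alone optimum $\qs$ or free rides. The set of providers in such an equilibrium is called a $D$-set, and smaller $D$-sets are more efficient.

Two questions are central for this model. Does a greater ability to share make equilibria more efficient? And is an equilibrium reached when both contributions and nominations are free to change? This paper answers both.

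On the first question, GGHN discovered a paradox: the smallest $D$-set can grow when capacities grow. They also stated a limit to it. According to their Theorem 2, the best equilibrium after an increase in capacities is never worse than the worst equilibrium before it.\footnote{Theorem numbers for GGHN refer to the arXiv version. Their argument treats a one-unit increase in a single capacity. It does not extend by iteration, because each step bounds a minimum by a maximum.} We show that this statement is false. There are networks on $n$ individuals in which every $D$-set has two members before an increase, and the only $D$-set has $n-1$ members afterwards.

Our main result, Theorem~\ref{thm:main}, identifies the cause. Call an individual a \emph{new sharer} if her capacity rises from zero. For every network and every increase in capacities, there are an old and a new equilibrium such that nobody but a new sharer goes from free riding to providing. Without new sharers the two $D$-sets are therefore nested, which in the Netflix Game is a weak Pareto improvement. This yields an exact description of the reforms that are safe on all networks (Corollary~\ref{cor:reform}).

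In applications such as account sharing, everyone has the same capacity $k$, and here more can be said. Theorem~\ref{thm:worst} shows that the largest total provision in any pure equilibrium, specialised or not, is exactly $\qs(n-\gamma_k(G))$, where $\gamma_k$ is a $k$-domination number. So the worst equilibrium never deteriorates as $k$ grows. There is also a single nested sequence of $D$-sets, one for each $k$. Theorem~\ref{thm:best} treats the best equilibrium. If nobody has $p+2$ pairwise unconnected neighbours, then raising $k$ multiplies its cost by at most $p$, and this factor is sharp. In particular, the paradox cannot occur in a claw-free network.

On the second question, GGHN studied local stability, with nominations frozen after at most one change, and left the coevolution of behaviour and links to future work. The game has best-response cycles, so the usual potential argument is unavailable. Theorem~\ref{thm:converge} shows that random revision nevertheless converges to a pure equilibrium with probability one. Theorem~\ref{thm:fast} shows that from a specialised profile a simple local convention makes convergence fast: in whatever order individuals move, none of them revises more than three times.

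Our results extend several known ones. With unconstrained sharing, \citet{PK} showed that total equilibrium provision is greatest at a maximum independent set. This is the case of Theorem~\ref{thm:worst} with $k$ large, while for $k=1$ the formula for the largest $D$-set amounts to a theorem of \citet{Nieminen} on spanning forests. Our upper bound on provision uses an extremal set due to \citet{Favaron}. Theorem~\ref{thm:best} is a capacitated counterpart of results of \citet{AL} and \citet{BC} on independent domination. \citet{GNY} characterised the networks with a unique $D$-set by matching conditions, and showed that with positive capacities a unique $D$-set is a maximum independent set. We also rely on matchings, and we borrow from GGHN the device of deleting a link that neither endpoint needs.

Convergence of best responses on a fixed undirected network follows from a potential function \citep{BKD,KS}, and its speed is studied by \citet{MD}. On a fixed directed network, best responses can cycle \citep{BKS}, and specialised equilibria need not exist \citep{PP}. Non-existence persists under sharing constraints when the underlying network is directed; see \citet{DGJNY}, who also bound the prices of anarchy and stability. In our setting the underlying network is undirected, but the nominations form a directed network that changes over time.

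Section~\ref{sec:examples} gives three examples. Section~\ref{sec:model} presents the model and some tools for building $D$-sets. Section~\ref{sec:statics} contains the comparative statics and Section~\ref{sec:dynamics} the dynamics. Section~\ref{sec:conclusion} concludes.

\section{Examples}\label{sec:examples}

All three examples are Netflix Games. In a pure equilibrium, no buyer nominates another buyer and every non-buyer is nominated by a buyer.

\begin{example}[More sharing can be unambiguously worse]\label{ex:star}
Consider a star with $s\ge 3$ leaves, whose centre has capacity $s-1$. Suppose first that the leaves have capacity $0$. Nobody can share with the centre, so she buys. She covers all leaves but one, and that leaf buys too. Every $D$-set has size $2$.

Now raise the capacity of each leaf to $1$. If the centre bought, the leaf she left out would have to buy and to nominate her, which is impossible in equilibrium. So the centre does not buy, and the only $D$-set consists of all $s$ leaves. This contradicts Theorem 2 of GGHN.
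\end{example}

\begin{example}[The size of the paradox under a common capacity]\label{ex:hubs}
Take $h\ge2$ mutually linked hubs, and attach $p\ge1$ leaves to each. When everyone has capacity $p$, the hubs form a $D$-set of size $h$, each hub nominating her own leaves. When everyone has capacity $p+h-1$, sharing is unconstrained and the $D$-sets are the maximal independent sets. The smallest has $(h-1)p+1$ members. As $h$ grows, the ratio of the two sizes tends to $p$. Note that nobody has more than $p+1$ pairwise unconnected neighbours. The case $h=p=2$ is an example of GGHN.
\end{example}

\begin{example}[Best responses can cycle]\label{ex:cycle}
Let $i$, $j$ and $\ell$ form a triangle, each with capacity $1$. Suppose that only $i$ buys, and that she nominates $j$. Then $\ell$ buys. If she nominates $i$, then $i$ stops buying. We are back at the initial position with the names rotated, so this can continue for ever. Had $\ell$ instead ignored $i$, who had ignored her, play would have stopped at an equilibrium.
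\end{example}

\section{The model and its specialised equilibria}\label{sec:model}

\subsection{The model}

Let $G=(V,E)$ be a finite simple graph whose $n$ vertices are the players. We do not require $G$ to be connected. We write $N(i)$ for the neighbourhood of $i$ and $d(i)$ for its size. For $S\subseteq V$, we write $N(S)$ for the set of vertices with a neighbour in $S$, and $G[S]$ for the subgraph induced by $S$. For a function $\omega$ on $V$, put $\omega(S)=\sum_{i\in S}\omega(i)$.

Given a capacity function $\kappa:V\to\mathbb{N}_0$, let
\[
\kh(i)=\min\{\kappa(i),d(i)\},\qquad r(i)=d(i)-\kh(i).
\]
Player $i$ chooses an action $x_i\in X=\{0,1,\dots,\bar x\}$ and a set $m_i\subseteq N(i)$ of exactly $\kh(i)$ nominees, so she leaves out $r(i)$ neighbours. She is \emph{constrained} if $\kappa(i)<d(i)$, and \emph{unconstrained} otherwise. Her \emph{inflow} is $y_i=\sum_{j:\,i\in m_j}x_j$, and her utility is $f(x_i+y_i)-cx_i$, where $c>0$.

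We assume that $f(z)-cz$ has a unique maximiser $\qs\in X\setminus\{0\}$ over $\mathbb{N}_0$ and is strictly decreasing for $z\ge \qs$. This is the assumption of GGHN with ties excluded. The unique best action of $i$ is then
\[
b_i=\max\{\qs-y_i,\,0\}.
\]
We call $i$ \emph{content} if $x_i=b_i$. Her own nominations do not affect her utility, so a profile is a pure Nash equilibrium exactly when every player is content. In the Netflix Game, $X=\{0,1\}$, $f(0)=0$, $f(z)=1$ for $z\ge1$, and $c<1$.

A profile is \emph{specialised} if every action is $0$ or $\qs$, and the players choosing $\qs$ are its \emph{providers}. A \emph{$D$-set} is the set of providers in a specialised equilibrium. By Theorem 1 of GGHN, every graph has a $D$-set for every capacity function.\footnote{This also follows from Theorem~\ref{thm:fast}, whose proof is independent of the rest of the paper. The graph with no vertices has the empty $D$-set.} We write $\dmin^{\kappa}(G)$ and $\dmax^{\kappa}(G)$ for the smallest and largest size of a $D$-set.

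\subsection{Building $D$-sets}

It is useful to separate the two requirements on a $D$-set.

\begin{definition}
Let $S\subseteq V$.
\begin{enumerate}
\item[(i)] $S$ is \emph{admissible} if every $i\in S$ has at least $\kh(i)$ neighbours outside $S$, that is, at most $r(i)$ neighbours in $S$.
\item[(ii)] $S$ \emph{serves} a set $B\subseteq V\setminus S$ with capacities $\omega$ if each vertex of $B$ can be assigned to a neighbour in $S$ so that each $i\in S$ receives at most $\omega(i)$ vertices. Unless stated otherwise, $\omega=\kappa$.
\item[(iii)] A vertex $v\notin S$ is \emph{crowded} by $S$ if it has fewer than $\kh(v)$ neighbours outside $S$.
\end{enumerate}
\end{definition}

A set is a $D$-set if and only if it is admissible and serves its complement. Necessity is immediate. For sufficiency, let each member nominate the vertices assigned to her, and fill her remaining places with other neighbours outside the set.

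We use Hall's theorem in two forms, both obtained by replacing vertices with copies. First, $S$ serves $B$ with capacities $\omega$ if and only if $\omega(N(B')\cap S)\ge|B'|$ for all $B'\subseteq B$. Second, if $|N(A)|\ge\kappa(A)$ for all subsets $A$ of a set $U$, then there are pairwise disjoint sets $L(u)\subseteq N(u)$, $u\in U$, with $|L(u)|=\kappa(u)$.

A crowded player cannot provide without nominating a member of $S$. The first lemma says that such players are the only obstacle to completing $S$ to an equilibrium.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item[(a)] Let $V$ be the disjoint union of $S$, $T$ and $R$. Suppose that $S$ serves $T$, that each $i\in S$ has at least $\kh(i)$ neighbours in $T$, and that no vertex of $R$ is crowded by $S$. If $D_R$ is a $D$-set of $G[R]$ for the capacities $\kappa$, then $S\cup D_R$ is a $D$-set of $G$.
\item[(b)] If $S$ is admissible and serves the set of vertices that it crowds, then $S$ is contained in a $D$-set.
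\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $D=S\cup D_R$. Since $S$ serves $T$ and $D_R$ serves $R\setminus D_R$, the set $D$ serves its complement. Each $i\in S$ has $\kh(i)$ neighbours outside $D$. Let $v\in D_R$. If $v$ has at least $\kappa(v)$ neighbours in $R$, then at least $\kappa(v)$ of them lie outside $D_R$. Otherwise all its neighbours in $R$ lie outside $D_R$. In that case all its neighbours outside $S$ lie outside $D$, and there are at least $\kh(v)$ of them because $v$ is not crowded. So $D$ is admissible.

(b) Assign the crowded vertices to $S$. For each $i\in S$, enlarge the set assigned to $i$ to a set of exactly $\kh(i)$ neighbours outside $S$. Let $T$ be the union of these sets and apply (a).
\end{proof}

Crowded players have few neighbours among themselves, relative to their capacities. The next lemma turns this into a supply of sets that can serve them.

\begin{lemma}\label{lem:weight}
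Let $\omega:V\to\mathbb{N}_0$. Let $S_0$ have maximum $\omega$-weight among all independent sets, or among all admissible sets for some capacity function. If every vertex $v$ of a set $B\subseteq V\setminus S_0$ has fewer than $\omega(v)$ neighbours in $B$, then $S_0$ serves $B$ with capacities $\omega$.
\end{lemma}

\begin{proof}
Let $B'\subseteq B$, and let $J$ be a maximal independent subset of $B'$. Every vertex of $B'$ is in $J$ or adjacent to it, so
\[
|B'|\le\sum_{v\in J}\big(1+|N(v)\cap B|\big)\le\omega(J).
\]
Consider the set $(S_0\setminus N(J))\cup J$. The vertices of $J$ have no neighbours in it, and its other vertices have no more neighbours in it than they had in $S_0$. It is therefore independent, or admissible, whenever $S_0$ is. By the choice of $S_0$,
\[
\omega(J)\le\omega(N(J)\cap S_0)\le\omega(N(B')\cap S_0).
\]
Hall's theorem completes the proof.
\end{proof}

Together the lemmas show that equilibria can be found by maximising the total capacity of the providers.

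\begin{proposition}\label{prop:max}
Let $S$ maximise $\kappa(S)$ over all admissible sets, and be maximal under inclusion among the maximisers. Then $S$ is a $D$-set.
\end{proposition}

\begin{proof}
A crowded vertex $v$ has fewer than $\kappa(v)$ crowded neighbours. By Lemma~\ref{lem:weight} with $\omega=\kappa$, the set $S$ serves the crowded vertices. By Lemma~\ref{lem:extend}(b) it lies in a $D$-set $D$. As $D$ is admissible and $\kappa(D)\ge\kappa(S)$, we have $D=S$.
\end{proof}

\section{Efficiency and comparative statics}\label{sec:statics}

As in GGHN, we measure the inefficiency of an equilibrium by its total cost, which for a specialised equilibrium is proportional to the size of its $D$-set.

\subsection{Arbitrary increases in capacity}

Let $\kappa$ and $\kappa'$ be capacity functions with $\kappa(i)\le\kappa'(i)$ for all $i$, and let
\[
Z=\{i\in V:\ \kappa(i)=0<\kappa'(i)\}
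\]
be the set of new sharers. We have the following theorem.

\begin{theorem}\label{thm:main}
For every graph $G$ there are a $D$-set $D$ for $\kappa$ and a $D$-set $D'$ for $\kappa'$ such that $D'\setminus Z\subseteq D$. Consequently,
\[
\dmin^{\kappa'}(G)\le\dmax^{\kappa}(G)+|Z|.
\]
In particular, if there are no new sharers, then $D'\subseteq D$.
\end{theorem}

Example~\ref{ex:star} has $\dmin^{\kappa'}=\dmax^{\kappa}+|Z|-2$, so the term $|Z|$ is tight up to an additive constant.

\begin{proof}
We use induction on $|V|+|E|$, the case $V=\emptyset$ being trivial. Let $U$ be the set of players who are constrained under $\kappa'$, and let $W=V\setminus U$.

\medskip\noindent\textbf{Case 1: Some edge has both ends in $U$.}
Delete this edge. No player's number of nominees changes, under either capacity function. So every $D$-set of the smaller graph is a $D$-set of $G$, and the induction hypothesis applies.

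\medskip\noindent\textbf{Case 2: $U$ is independent, and $\kappa(A)>|N(A)|$ for some $A\subseteq U$.}
Choose such an $A$ minimal under inclusion. It is nonempty. We claim that $A$ serves $N(A)$ under $\kappa$. Let $T\subseteq N(A)$ be nonempty and put $A'=A\setminus N(T)$. Then $A'$ is a proper subset of $A$, so $\kappa(A')\le|N(A')|$. Also $N(A')\subseteq N(A)\setminus T$. Hence
\[
\kappa(N(T)\cap A)=\kappa(A)-\kappa(A')\ge|N(A)|-|N(A')|\ge|T|,
\]
and the claim follows from Hall's theorem. Of course $A$ also serves $N(A)$ under $\kappa'$.

Let $R=V\setminus(A\cup N(A))$. No vertex of $R$ has a neighbour in $A$, so none is crowded by $A$. Take the two $D$-sets of $G[R]$ given by the induction hypothesis and add $A$ to each. By Lemma~\ref{lem:extend}(a), the results are $D$-sets of $G$, and they are related as required.

\medskip\noindent\textbf{Case 3: $U$ is independent, and $\kappa(A)\le|N(A)|$ for all $A\subseteq U$.}
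By Hall's theorem there are pairwise disjoint sets $L(u)\subseteq N(u)\subseteq W$ with $|L(u)|=\kappa(u)$, one for each $u\in U$. Call $u$ the \emph{partner} of every vertex in $L(u)$. A vertex of $W$ has at most one partner, and we reserve one unit of its capacity for that partner by defining
\[
\omega(w)=
\begin{cases}
\max\{\kappa(w)-1,0\} & \text{if $w$ has a partner},\\
\kappa(w) & \text{otherwise}.
\end{cases}
\]
Let $I$ be an independent set of $G[W]$ of maximum $\omega$-weight. Since the weights are non-negative, we may take $I$ to be a maximal independent set of $G[W]$. Put
\[
D'=I\cup(U\setminus N(I)).
\]
This set is independent. Every vertex outside it has a neighbour in $I$, and the members of $I$ are unconstrained under $\kappa'$. So $D'$ is a $D$-set for $\kappa'$.

For the rest of the proof we use the capacities $\kappa$. The set $S=D'\setminus Z$ is independent and hence admissible. By Lemma~\ref{lem:extend}(b), it suffices to show that $S$ serves the vertices that it crowds. Such a vertex $v$ has $\kappa(v)\ge1$, so it is not in $Z$ and therefore not in $D'$. We assign these vertices in three batches.

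\begin{enumerate}
\item[(i)] Let $v\in U$ be crowded. It has fewer than $\kappa(v)=|L(v)|$ neighbours outside $S$, so some $w\in L(v)$ lies in $S$, and thus in $I$. Assign $v$ to $w$. We have $\kappa'(w)\ge d(w)\ge1$ and $w\notin Z$, so $\kappa(w)\ge1$ and $\kappa(w)-\omega(w)=1$. The assignment uses only this reserved unit, because $v$ is the only partner of $w$.

\item[(ii)] Let $v\in W$ be crowded and have a partner $u\in S$. Assign $v$ to $u$. Each $u$ receives at most $|L(u)|=\kappa(u)$ vertices.

\item[(iii)] Let $B\subseteq W\setminus I$ consist of the remaining crowded vertices. Each $v\in B$ has fewer than $\kappa(v)$ neighbours outside $S$. If $v$ has a partner, then the partner is one of these neighbours and is not in $B$. In either case $v$ has fewer than $\omega(v)$ neighbours in $B$. By Lemma~\ref{lem:weight}, applied in $G[W]$, the set $I$ serves $B$ with capacities $\omega$. Vertices of $I\cap Z$ have weight zero, so only members of $I\cap S$ are used.
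\end{enumerate}

Members of $S\cap U$ receive vertices only in (ii). Each $w\in S\cap I$ receives at most $\kappa(w)-\omega(w)$ vertices in (i) and at most $\omega(w)$ in (iii). So $S$ serves all crowded vertices.
\end{proof}

Theorem~\ref{thm:main} tells a policy maker who does not know the network exactly which changes are harmless. A \emph{reform} is a set $\mathcal R$ of pairs $(a,a')$ of integers with $0\le a\le a'$, listing the old and new capacities of the various types of individual. It is \emph{safe} if, for every graph and all $\kappa,\kappa'$ with $(\kappa(i),\kappa'(i))\in\mathcal R$ for every $i$, some $D$-set for $\kappa'$ is contained in some $D$-set for $\kappa$.

\begin{corollary}\label{cor:reform}
A reform fails to be safe if and only if it contains both a pair $(0,b')$ with $b'\ge1$ and a pair $(a,a')$ with $a\ge1$.
\end{corollary}

\begin{proof}
If there is no pair of the first kind, then $Z=\emptyset$ and Theorem~\ref{thm:main} applies. If there is no pair of the second kind, then $\kappa\equiv0$ and $V$ is a $D$-set for $\kappa$. If both occur, take a star whose centre has type $(a,a')$ and whose $a'+1$ leaves have type $(0,b')$. As in Example~\ref{ex:star}, every old $D$-set omits $a$ leaves, whereas the new $D$-set contains all the leaves.
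\end{proof}

\subsection{A common capacity}

Now suppose that $\kappa(i)=k\ge1$ for all $i$. Let $\gamma_k(G)$ be the least size of a set $P$ such that every vertex $i\notin P$ has at least $\min\{k,d(i)\}$ neighbours in $P$. When all degrees are at least $k$, this is the $k$-domination number of \citet{FJ}. The sets $P$ in question are the complements of the admissible sets, so a largest admissible set has $n-\gamma_k(G)$ members. Clearly $\gamma_k(G)$ is non-decreasing in $k$.

\begin{theorem}\label{thm:worst}
Let $G$ be any graph.
\begin{enumerate}
\item[(a)] With common capacity $k\ge1$, the maximum of $\sum_i x_i$ over all pure Nash equilibria is $\qs(n-\gamma_k(G))$, and a specialised equilibrium attains it. In particular, $\dmax^{k}(G)=n-\gamma_k(G)$ is non-increasing in $k$.
\item[(b)] Let $\ell\ge1$ and let $D_\ell$ be a largest $D$-set for capacity $\ell$. There are sets $D_1\supseteq D_2\supseteq\dots\supseteq D_\ell$ such that each $D_k$ is a $D$-set for capacity $k$.
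\end{enumerate}
\end{theorem}

Take $\ell$ to be at least the maximum degree. Part (b) then describes a sequence of equilibria that runs from $k=1$ to the BK model, along which no free rider ever starts to provide.

\begin{proof}
(a) Since $\kappa(S)=k|S|$, Proposition~\ref{prop:max} shows that every largest admissible set is a $D$-set. So the stated value is attained.

For the upper bound, take any pure equilibrium and let $T=\{i:x_i>0\}$. Then $x_i+y_i=\qs$ for every $i\in T$. Following \citet{Favaron}, choose $S\subseteq T$ to maximise
\[
\sum_{i\in S}\Big(r(i)+\tfrac12\Big)-|E(G[S])|.
\]
Removing a vertex does not increase this quantity, so each $i\in S$ has at most $r(i)$ neighbours in $S$. Thus $S$ is admissible. Adding a vertex does not increase it either, so each $j\in T\setminus S$ has at least $r(j)+1$ neighbours in $S$. Player $j$ leaves out only $r(j)$ neighbours, so she nominates a member of $S$. Therefore
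\[
\sum_{i\in V}x_i=\sum_{i\in S}x_i+\sum_{j\in T\setminus S}x_j\le\sum_{i\in S}(x_i+y_i)=\qs|S|\le \qs\big(n-\gamma_k(G)\big).
\]

(b) By (a), $D_\ell$ is a largest admissible set for capacity $\ell$. Let $1\le k<\ell$, and suppose that $D_{k+1}\supseteq D_\ell$ has been found. It is admissible for capacity $k+1$, and hence for capacity $k$. Let $B$ be the set of vertices that it crowds when the capacity is $k$. Each of these has fewer than $k$ neighbours in $B$. By Lemma~\ref{lem:weight} with $S_0=D_\ell$ and $\omega\equiv k$, the set $D_\ell$ serves $B$ with capacity $k$, and so does $D_{k+1}$. By Lemma~\ref{lem:extend}(b), $D_{k+1}$ lies in a $D$-set $D_k$ for capacity $k$.
\end{proof}

The common capacity matters in (a), since GGHN give an example with unequal capacities in which $\dmax$ rises.

We turn to the best equilibrium. Let $\opt_k(G)$ be the least size of a set that serves its complement with capacity $k$. In the Netflix Game this is the number of accounts that a planner would need in order to give everyone access. It is non-increasing in $k$, and it is at most $\dmin^k(G)$. Recall that $K_{1,t}$ is the star with $t$ leaves and that $K_{1,3}$ is called a claw.

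\begin{theorem}\label{thm:best}
Let $p\ge1$, and suppose that $G$ has no induced $K_{1,p+2}$. Then $\dmin^k(G)\le p\cdot\opt_k(G)$ for every $k\ge1$. Consequently,
\[
\dmin^{k'}(G)\le p\cdot\dmin^{k}(G)\qquad\text{whenever }1\le k\le k'.
\]
In neither inequality can $p$ be replaced by a smaller constant.
\end{theorem}

The proof is in Appendix~\ref{app:best}. The case $p=1$ says that on a claw-free network the best equilibrium attains the planner's optimum, and so never gets worse as $k$ grows. This covers all the bi-clique neighbourhood graphs of GGHN, in which each neighbourhood is a union of two cliques.

\section{Coevolution of actions and nominations}\label{sec:dynamics}

We return to arbitrary capacities. In a \emph{revision}, a player who is not content switches to her best action and chooses any set of $\kh(i)$ neighbours as her new nominees. In each period some set of discontent players revise, and everyone else keeps her strategy. A pure equilibrium, once reached, is never left. A specialised profile remains specialised, because every inflow is then a multiple of $\qs$.

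\subsection{Global convergence}

\begin{definition}
A random revision process is \emph{responsive} if there is an $\varepsilon>0$ such that, after any history, each possible revision by a single player is the only change in the next period with probability at least $\varepsilon$.
\end{definition}

One example draws a player uniformly at random and, if she is discontent, draws her nominees uniformly at random. Another lets all discontent players revise in this way independently, each with a probability strictly between $0$ and $1$.

\begin{theorem}\label{thm:converge}
For every graph, every capacity function and every strategy profile, some finite sequence of single revisions leads to a pure Nash equilibrium. Hence every responsive process reaches a pure Nash equilibrium with probability one, and in finite expected time. If the initial profile is specialised, so is this equilibrium.
\end{theorem}

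The first assertion says that the game is weakly acyclic, in the sense of \citet{Young}. The proof singles out one player. If she ever wants to provide more while everyone else is content, she can take over from those who supply her until she provides everything she needs.

\begin{proof}
The second assertion follows from the first in the standard way. There are finitely many profiles, so there is a bound $\tau$ on the lengths of the sequences needed, and each block of $\tau$ periods ends at an equilibrium with conditional probability at least $\varepsilon^\tau$. The third assertion was noted above.

We prove the first assertion by induction on $n$, in a more general form. Each player has her own target $q_i\in\mathbb{N}_0$, with best action $b_i=\max\{q_i-y_i,0\}$. The initial nominations may be arbitrary sets of neighbours, although a revising player must still choose exactly $\kh(i)$ nominees. The case $n=0$ is trivial.

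\medskip\noindent\textbf{Claim.} \emph{For any profile and any player $j$, there is a sequence of revisions by the other players that makes them all content, and in which no constrained reviser nominates $j$.}

\smallskip
To see this, apply the induction hypothesis to $G-j$. Keep the capacities, delete $j$ from all nomination sets, and lower the target of each $i\in m_j$ to $\max\{q_i-x_j,0\}$. Best actions in $G-j$ then agree with those in $G$. A nomination set chosen in $G-j$ has the correct size for $G$, unless the reviser is a neighbour of $j$ who is unconstrained in $G$. Such a player adds $j$ to her set. This proves the claim. We refer to such a sequence as \emph{settling} the other players.

\medskip\noindent\textbf{Case 1: Every player is constrained.}
Choose any $j$. Settle the others, stop if $j$ is content, and otherwise let $j$ revise and repeat. No reviser nominates $j$, so $y_j$ never rises. After revising, $j$ can become discontent again only if $y_j$ falls. Since $y_j$ is a non-negative integer, the procedure stops, and then everyone is content.

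\medskip\noindent\textbf{Case 2: Some player is unconstrained.}
Let $j$ have the largest target among the unconstrained players. Settle the others. If $x_j=b_j$, we are done. If $x_j>b_j$, let $j$ revise and repeat. Each repetition lowers $x_j$. So we may assume that we reach a profile at which all other players are content and $x_j<b_j$.

Define the \emph{slack} of a player $i$ to be $s_i=q_i-x_i-y_i$. Call $w$ a \emph{supplier} if $x_w>0$ and $j\in m_w$. Every supplier is content with a positive action, so has slack zero. Let $j$ revise. She raises her action and nominates all her neighbours, so the inflow of every supplier strictly increases. We now have:
\begin{equation}\label{eq:invariant}
m_j=N(j),\qquad s_j=0,\qquad s_w<0\ \text{ for every supplier } w .
\end{equation}

Suppose that \eqref{eq:invariant} holds and that there is a supplier $w$. Her best action is smaller than $x_w$. Let her revise, leaving out $j$ if she is constrained. Then $y_j$ falls by some amount $\Delta>0$, and no inflow falls by more than $\Delta$. Indeed, if $w$ is constrained, then $\Delta$ is her entire previous action. If she is unconstrained, then $\Delta$ is the fall in her action, and she drops no nominee.

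Now $s_j=\Delta$. Let $j$ revise, which raises $x_j$, and the inflow of each of her neighbours, by $\Delta$. Over the two revisions, the slack of a supplier other than $w$ has not increased. If $w$ is still a supplier, then her slack was zero after her revision and is now $-\Delta$. There are no new suppliers. So \eqref{eq:invariant} holds again, with a smaller value of $y_j$.

After finitely many such steps there are no suppliers. Then $y_j=0$, $x_j=q_j$ and $m_j=N(j)$. Settle the others one last time. An unconstrained neighbour $w$ of $j$ has inflow at least $q_j\ge q_w$, so she chooses $0$ whenever she revises. A constrained reviser does not nominate $j$. Hence $y_j$ remains zero, and at the end every player is content.
\end{proof}

\subsection{Fast convergence under a local convention}

Theorem~\ref{thm:converge} asks for no coordination, but its proof gives no useful bound on the waiting time. Example~\ref{ex:cycle} suggests a remedy, which is to avoid sharing with a provider who has left you out.

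\begin{definition}
Under the \emph{lapsing convention}, each link is either live or lapsed, and initially all links are live. A player $i$ who starts to provide first lets her live links to current providers lapse, one at a time, until none remains or $r(i)$ of her links have lapsed in total. She then nominates any $\kh(i)$ neighbours across live links. A lapsed link stays lapsed.
\end{definition}

The convention restricts only nominations, so following it costs a reviser nothing. It uses information about her own neighbourhood only.

\begin{theorem}\label{thm:fast}
Start from any specialised profile, and let discontent players revise one at a time, in any order. The lapsing convention can always be followed. If it is followed, no player starts to provide twice. Hence each player revises at most three times, and a specialised equilibrium is reached after at most $3n$ revisions.
\end{theorem}

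\begin{proof}
We first check that no provider ever nominates across a lapsed link, and that each player $i$ always has at most $r(i)$ lapsed links. When $i$ starts to provide, no provider nominates her. So if her link to a provider $j$ lapses, then $j$ still has her $\kh(j)$ nominees across live links, and thus at most $r(j)$ lapsed links. Player $i$ respects her own bound by definition, which leaves her at least $\kh(i)$ live links. So the convention can be followed.

Call $i$ \emph{anchored} if she nominates a current provider at the moment when she starts to provide. She then has a live link to a provider, so exactly $r(i)$ of her links have lapsed, and she nominates every neighbour across a live link. We claim that an anchored player provides for ever. When she starts, no provider nominates her. A provider changes her nominations only by stopping. So the first provider $j$ to nominate $i$ would have to start providing later, while $i$ is still providing, and use a live link. But then $i$ nominates $j$, and $j$ would not start. This proves the claim.

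Now suppose that a player $j$ starts to provide and later stops. No provider nominated her when she started, but some provider $i$ nominates her when she stops. So $i$ started while $j$ was providing, and is anchored. Player $j$ is therefore nominated by a provider for ever, and never starts again. Since a player's revisions alternate between starting and stopping, she makes at most three.
\end{proof}

In the Netflix Game every profile is specialised, so Theorem~\ref{thm:fast} applies from every starting point.

\section{Conclusion}\label{sec:conclusion}

The effect of more sharing depends on who receives it. If capacities rise only for individuals who could already share, some new equilibrium has a subset of the providers of some old one. If individuals share for the first time, they can displace a well-placed provider and make every equilibrium far more costly. With a common capacity, the worst equilibrium never deteriorates, and the best can deteriorate only in networks with induced claws, by a factor governed by the largest induced star. These equilibria are also the long-run outcomes of play in which contributions and nominations change together.

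We leave two questions open. Theorem~\ref{thm:main} compares two capacity functions, and we do not know whether every increasing sequence of unequal positive capacities admits one nested sequence of $D$-sets, as common capacities do. Nor do we know how slow convergence can be when nominations are chosen uniformly at random.

\appendix

\section{Proof of Theorem~\ref{thm:best}}\label{app:best}

Take a set of $\opt_k(G)$ vertices that serves its complement, and call these vertices \emph{heads}. Partition $V$ into \emph{groups}, each consisting of a head and the at most $k$ neighbours assigned to it. We construct a $D$-set with at most $p$ members in each group.

We maintain two sets $F\subseteq S\subseteq V$ and a set of \emph{marked} edges. At each stage, $K$ denotes the set of vertices joined to a member of $F$ by an unmarked edge. The following properties hold throughout.
\begin{enumerate}
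\item[(1)] Each vertex $i$ lies on at most $r(i)$ marked edges, and on exactly $r(i)$ if $i\in F$. Both ends of every marked edge lie in $S\cup K$.
\item[(2)] $S\cap K=\emptyset$.
\item[(3)] For each group $Q$, either $S\cap Q$ consists of the head alone, or else $S\cap Q$ is a maximal independent set of $G[Q\setminus K]$ and this graph has no independent set of size $p+1$.
\end{enumerate}
Initially $S$ is the set of heads, $F$ is empty and no edge is marked. Suppose that some unmarked edge $uv$ has both ends in $S$. By (2), neither end is in $F$.

\medskip\noindent\textbf{Case 1: $u$ and $v$ lie on fewer than $r(u)$ and $r(v)$ marked edges, respectively.}
Mark $uv$. The set $K$ is unchanged, and (1)--(3) still hold.

\medskip\noindent\textbf{Case 2: One end, say $v$, lies on exactly $r(v)$ marked edges.}
Add $v$ to $F$. The vertices joined to $v$ by unmarked edges now belong to $K$, and we remove them from $S$. None of them is in $F$, because $v\notin K$. The set $S\cup K$ has lost no member, so (1) and (2) hold. It remains to restore (3).

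Consider a group $Q$ whose head $h$ was the only member of $S\cap Q$ and has just been removed. Then $h$ is adjacent to $v$, and $v\notin Q$. A vertex $z\in Q\setminus K$ lies outside $S\cup K$, so by (1) it is on no marked edge. Since $z\notin K$, it is not adjacent to $v$. An independent set of size $p+1$ in $Q\setminus K$, together with $v$, would therefore form the leaves of an induced $K_{1,p+2}$ with centre $h$. So there is no such set. For groups that already satisfied the second alternative in (3), the same is true because $K$ only grows.

In every group $Q$ of either kind, $S\cap Q$ is an independent subset of $Q\setminus K$. Add vertices to $S$ to make it a maximal one. This restores (3) and preserves (1) and (2).

\medskip
Each step marks an edge or enlarges $F$, so the procedure ends. At that point every edge within $S$ is marked, and $S$ is admissible by (1).

We check that $S$ serves its complement. Each $i\in F$ lies on $d(i)-r(i)\le k$ unmarked edges, so $F$ serves $K$. Let $z\notin S\cup K$. By (3), $z$ has a neighbour in $S$ in its own group. The edge between them is unmarked by (1), so this neighbour is not in $F$. Assign $z$ to it. A group has at most $k+1$ members, so no vertex of $S\setminus F$ receives more than $k$ vertices.

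Thus $S$ is a $D$-set, and $|S|\le p\cdot\opt_k(G)$ by (3). For $k\le k'$ it follows that
\[
\dmin^{k'}(G)\le p\cdot\opt_{k'}(G)\le p\cdot\opt_k(G)\le p\cdot\dmin^k(G).
\]
The networks of Example~\ref{ex:hubs} have no induced $K_{1,p+2}$. With $k=p$ and $k'=p+h-1$, they have $\dmin^{k'}=(h-1)p+1$ and $\opt_{k'}\le\dmin^{k}\le h$. Letting $h$ grow shows that both inequalities are sharp. \qed

\begin{thebibliography}{99}

\bibitem[Allan and Laskar(1978)]{AL}
R.~B. Allan and R.~Laskar. On domination and independent domination numbers of a graph. \emph{Discrete Mathematics}, 23:73--76, 1978.

\bibitem[Bayer et~al.(2023)]{BKS}
P.~Bayer, G.~Kozics and N.~G. Sz\H{o}ke. Best-response dynamics in directed network games. \emph{Journal of Economic Theory}, 213:105720, 2023.

\bibitem[Bollob\'as and Cockayne(1979)]{BC}
B.~Bollob\'as and E.~J. Cockayne. Graph-theoretic parameters concerning domination, independence, and irredundance. \emph{Journal of Graph Theory}, 3:241--249, 1979.

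\bibitem[Bramoull\'e and Kranton(2007)]{BK}
Y.~Bramoull\'e and R.~Kranton. Public goods in networks. \emph{Journal of Economic Theory}, 135:478--494, 2007.

\bibitem[Bramoull\'e et~al.(2014)]{BKD}
Y.~Bramoull\'e, R.~Kranton and M.~D'Amours. Strategic interaction and networks. \emph{American Economic Review}, 104:898--930, 2014.

\bibitem[Deligkas et~al.(2025)]{DGJNY}
A.~Deligkas, G.~Gutin, M.~Jones, P.~R. Neary and A.~Yeo. Public goods games in directed networks with constraints on sharing. arXiv:2511.11475, 2025.

\bibitem[Favaron(1985)]{Favaron}
O.~Favaron. On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence. \emph{Journal of Combinatorial Theory, Series B}, 39:101--102, 1985.

\bibitem[Fink and Jacobson(1985)]{FJ}
J.~F. Fink and M.~S. Jacobson. $n$-domination in graphs. In \emph{Graph Theory with Applications to Algorithms and Computer Science}, pages 283--300. Wiley, 1985.

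\bibitem[Gerke et~al.(2024)]{GGHN}
S.~Gerke, G.~Gutin, S.-H. Hwang and P.~R. Neary. Public goods in networks with constraints on sharing. \emph{Journal of Economic Theory}, article 105844, 2024. arXiv:1905.01693.

\bibitem[Gutin et~al.(2023)]{GNY}
G.~Gutin, P.~R. Neary and A.~Yeo. Exact capacitated domination: on the computational complexity of uniqueness. \emph{Discrete Applied Mathematics}, 2023. arXiv:2003.07106.

\bibitem[Klimm and Stahlberg(2023)]{KS}
M.~Klimm and M.~J. Stahlberg. Complexity of equilibria in binary public goods games on undirected graphs. arXiv:2301.11849, 2023.

\bibitem[Misiak and Dziubi\'nski(2026)]{MD}
W.~Misiak and M.~Dziubi\'nski. Convergence rates of random-order best-response dynamics in public good games on networks. arXiv:2602.15986, 2026.

\bibitem[Nieminen(1974)]{Nieminen}
J.~Nieminen. Two bounds for the domination number of a graph. \emph{Journal of the Institute of Mathematics and its Applications}, 14:183--187, 1974.

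\bibitem[Pandit and Kulkarni(2018)]{PK}
P.~Pandit and A.~A. Kulkarni. Refinement of the equilibrium of public goods games over networks: efficiency and effort of specialized equilibria. \emph{Journal of Mathematical Economics}, 2018. arXiv:1607.02037.

\bibitem[Papadimitriou and Peng(2023)]{PP}
C.~Papadimitriou and B.~Peng. Public goods games in directed networks. \emph{Games and Economic Behavior}, 2023. arXiv:2106.00718.

\bibitem[Young(1993)]{Young}
H.~P. Young. The evolution of conventions. \emph{Econometrica}, 61:57--84, 1993.

\end{thebibliography}

\end{document}
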